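# Covering sequences are asymptotically as short as covering codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_q(n,R)$ be the least size of a $q$-ary code of length $n$ with covering radius at most $R$. Let $L_q(n,R)$ be the least length of a cyclic sequence whose length-$n$ windows form such a code. We prove that
$$K_q(n,R)\le L_q(n,R)\le \exp\!\Big(40R\sqrt{\tfrac{\ln n}{n}}\Big)\,K_q(n,R)$$
for all $q,n\ge2$ and $R\ge1$. Thus $L_q(n,R)\sim K_q(n,R)$ for every fixed radius. For every prime power $q$, radius-one covering sequences therefore meet the sphere-covering bound asymptotically. For general $R$, the constant of Ta and Vu, which is exponential in $R$ and grows with $q$, is replaced by $(1+o(1))R\ln R$, independently of $q$. The same results hold for two-dimensional covering sequences.

## 1. Introduction

Let $\Sigma=\mathbb Z_q$, and let $d$ denote Hamming distance. An *$(n,R)$-covering code* is a set $C\subseteq\Sigma^n$ such that every word of $\Sigma^n$ is within distance $R$ of a word of $C$. An *$(n,R)$-covering sequence* is a cyclic sequence whose windows of length $n$ form such a code. We have
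$$L_q(n,R)\ \ge\ K_q(n,R)\ \ge\ \frac{q^n}{V_q(n,R)},\qquad V_q(n,R)=\sum_{j\le R}\binom nj(q-1)^j. \tag{1}$$
The *density* of a code or sequence is its size or length divided by $q^n/V_q(n,R)$. Put
$$\Lambda_q(R)=\limsup_{n\to\infty}\frac{L_q(n,R)\,V_q(n,R)}{q^n}.$$

In two dimensions, $L^{(2)}_q(m,n,R)$ denotes the least area $M_1M_2$ of a doubly periodic array of period $M_1\times M_2$ whose $m\times n$ windows form an $(mn,R)$-covering code.

### Previous results

Chung and Cooper [3] introduced covering sequences. For fixed $R$ they obtained density $O(\log n)$ over prime-power alphabets, and Vu [15] extended this to all alphabets. Ta and Vu [14] removed the logarithm, proving
$$\Lambda_q(R)\le \frac{2q^R(q-1)^RR^{R+1}}{R!}. \tag{2}$$
They also obtained a constant-factor bound in two dimensions. To our knowledge, (2) is the best previous bound valid for all large $n$.

Smaller asymptotic densities are known at special lengths.

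- Chee, Etzion, Ta and Vu [2] obtained $2$ for $n=2^r-1$ and $5/4$ for $n=2^r$, when $q=2$ and $R=1$.
- Etzion [4] obtained $q/(q-1)$ for prime powers $q$, $R=1$ and $n=(q^r-1)/(q-1)$. He also obtained $4$ for $q=2$, $R=2$ and $n=2^{r+1}-2$.

Better bounds are known for unrestricted codes. We use the following two results in our corollary.

- **Kabatianskii and Panchenko [6].** For every fixed prime power $q$, $K_q(n,1)=(1+o(1))\,q^n/((q-1)n)$ as $n\to\infty$.
- **Struik [13, Construction 4.24].** There is an infinite family of binary codes of covering radius $2$ whose densities tend to $1$.

For general $R$, Krivelevich, Sudakov and Vu [8] obtained codes of asymptotic density $O(R\log R)$. Both [2] and [4] describe approaching the bounds for covering codes as the main goal in the study of covering sequences.

### New results

We show that the two problems have the same asymptotic answer.

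**Theorem 1.** For all integers $q\ge2$, $n\ge2$ and $R\ge1$,
$$K_q(n,R)\le L_q(n,R)\le \exp\!\Big(40R\sqrt{\tfrac{\ln n}{n}}\Big)K_q(n,R).$$
In particular, $L_q(n,R)=(1+o(1))K_q(n,R)$ whenever $R=o(\sqrt{n/\ln n})$, uniformly in $q$.

**Theorem 2.** For all $q\ge2$, $R\ge1$ and $m,n\ge1$ with $N=mn\ge2$,
$$K_q(N,R)\le L^{(2)}_q(m,n,R)\le \exp\!\Big(40R\sqrt{\tfrac{\ln N}{N}}\Big)K_q(N,R).$$

The proofs give a deterministic procedure that converts any covering code, linear or not, into a sequence or array.

**Corollary 3.**

(a) For every fixed prime power $q$, as $n\to\infty$ through all integers,
$$L_q(n,1)=(1+o(1))\frac{q^n}{(q-1)n}.$$

(b) For all $q\ge2$ and $R\ge1$, if $p$ is the largest prime power not exceeding $q$, then
$$\Lambda_q(R)\le\Big(\frac{q-1}{p-1}\Big)^R\frac{R^R}{R!}.$$

(c) For all $q\ge2$ and $R\ge2$,
$$\Lambda_q(R)\le\frac{R}{R-1}\,e^{1/\ln R}\big(R\ln(1+R\ln R)+\ln R\big).$$
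The right side is $(1+o(1))R\ln R$ as $R\to\infty$.

(d) $\displaystyle\liminf_{n\to\infty}L_2(n,2)V_2(n,2)/2^n=1$.

Parts (a) and (d) are best possible by (1). Part (b) improves (2) for every pair $(q,R)$, by the factor $2R\,q^R(p-1)^R$. Some values of the upper bounds on $\Lambda_q(R)$ are:

| $(q,R)$ | $(2,1)$ | $(3,1)$ | $(2,2)$ | $(3,2)$ | $(2,3)$ | $(2,10)$ |
|---|---|---|---|---|---|---|
| Ta and Vu | $4$ | $12$ | $32$ | $288$ | $216$ | $\approx5.6\cdot10^7$ |
| Corollary 3 | $1$ | $1$ | $2$ | $2$ | $4.5$ | $<59$ |

### Outline of the proof

We first find a set that meets every rotation class of words and whose $R$-neighbourhood occupies only a $(1+o(1))/n$ fraction of the space. We keep the part of a suitably translated covering code that lies in this neighbourhood. This gives about $K_q(n,R)/n$ words whose rotations form a covering code (Section 2).

Writing out the rotations of each word separately would cost about $2n$ symbols per word. We show that, for fixed $R$, they can be joined using only $n+O(\log n)$ symbols per word (Section 3).

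## 2. Making a covering code invariant

In this section $G$ is an abelian group of order $N\ge280$. It acts isometrically on $\Omega=\Sigma^G$, and on $\{0,1\}^G$, by $(gx)_h=x_{h+g}$. For $F\subseteq\Omega$, let $F^{+R}$ be the set of words within distance $R$ of $F$. Put
$$\delta=\sqrt{\ln N/N}.$$
For $N\ge280$ we have $\ln N\le N/49$, and hence $\frac52\ln N\le N/18$. Therefore
$$\delta\le\tfrac17,\qquad N^2e^{-N/18}\le N^{-1/2}\le\delta. \tag{3}$$

**Lemma 4.** For every integer $R\ge1$ there is a set $F\subseteq\Omega$ that meets every $G$-orbit and satisfies
$$|F^{+R}|\le e^{30R\delta}\,\frac{q^N}{N}.$$

The proof removes balls one at a time, averaging over geometrically distributed radii. This idea comes from low-diameter decompositions [10] and from constructions of fundamental domains with small boundary [1, 7].

*Proof.* Represent the symbols by $0,\dots,q-1$. For $x\in\Omega$, let $\bar x\in\{0,1\}^G$ be the word of parities of its symbols. Then $\overline{gx}=g\bar x$ and $d(\bar x,\bar y)\le d(x,y)$.

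**Step 1: most words are far from their shifts.** Call $x$ *regular* if $d(\bar x,g\bar x)\ge N/9$ for every $g\ne0$.

Let $x$ be uniformly random. The bits of $\bar x$ are independent, and each equals $1$ with probability $\pi=\lfloor q/2\rfloor/q\in[1/3,1/2]$. For $g\ne0$, the variable $d(\bar x,g\bar x)$ has mean $2\pi(1-\pi)N\ge4N/9$. Changing one bit changes it by at most $2$. The bounded differences inequality [11] gives
$$\Pr\big[d(\bar x,g\bar x)<N/9\big]\le\exp\Big(-\frac{2(N/3)^2}{4N}\Big)=e^{-N/18}.$$
Hence at most $Ne^{-N/18}q^N$ words are not regular.

**Step 2: choosing one ball.** For $x\in\Omega$ and $z\in\{0,1\}^G$, define
$$\rho(x,z)=d(\bar x,z),\qquad \rho^*(x,z)=\min_{g\in G}\rho(gx,z).$$
Both functions are $1$-Lipschitz in $x$, and $\rho^*(\cdot,z)$ is constant on orbits. Put $\gamma=e^{28R\delta}/(N-\frac12)$.

*Claim.* For every nonempty set $U$ of regular words, there are $z\in\{0,1\}^G$ and $t\in\{0,\dots,N\}$ such that the sets
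$$W(z,t)=\{x\in U:\rho^*(x,z)\le t\},\qquad A(z,t)=\{x\in U:\rho(x,z)\le t+2R\}$$
satisfy $W(z,t)\neq\emptyset$ and $|A(z,t)|\le\gamma|W(z,t)|$.

To prove the claim, let $\beta=7\delta\le1$ and $\theta=e^{-2\beta}$. Give each integer $t\ge0$ the weight $\omega_t=(1-\theta)\theta^t$. Then $\sum_{t\ge a}\omega_t=\theta^a$ for integers $a\ge0$. For every $x$,
$$\sum_{z,t}\omega_t\,\mathbf 1[\rho(x,z)\le t+2R]\le\sum_z\theta^{\rho(x,z)-2R}=e^{28R\delta}(1+\theta)^N, \tag{4}$$
and
$$\sum_{z,t}\omega_t\,\mathbf 1[\rho^*(x,z)\le t]=\sum_z\max_{g\in G}\theta^{\rho(gx,z)}. \tag{5}$$

We bound (5) from below for regular $x$. Any nonnegative numbers $a_g$ satisfy
$$\max_g a_g\ge\sum_g a_g-\sum_{\{g,h\}}\sqrt{a_ga_h}, \tag{6}$$
where the last sum is over unordered pairs of distinct elements. Indeed, if $a_h$ is the maximum, then $a_g\le\sqrt{a_ga_h}$ for each $g\ne h$.

For binary words $u,v$ at distance $D$, summing coordinate by coordinate gives
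$$\sum_z\theta^{(d(u,z)+d(v,z))/2}=(1+\theta)^{N-D}(2\sqrt\theta)^D=(1+\theta)^N(\cosh\beta)^{-D}.$$
Since $\beta\le1$, we have $\ln\cosh\beta\ge\ln(1+\beta^2/2)\ge3\beta^2/8$. Thus, for $D\ge N/9$,
$$(\cosh\beta)^{-D}\le e^{-\beta^2N/24}=N^{-49/24}\le N^{-2}.$$
If $x$ is regular, then $d(g\bar x,h\bar x)\ge N/9$ for all $g\ne h$. Apply (6) with $a_g=\theta^{\rho(gx,z)}$ and sum over $z$:
$$\sum_z\max_g\theta^{\rho(gx,z)}\ge(1+\theta)^N\Big(N-\binom N2N^{-2}\Big)\ge(1+\theta)^N\big(N-\tfrac12\big). \tag{7}$$

Summing (4), (5) and (7) over $x\in U$ gives
$$\sum_{z,t}\omega_t\big(|A(z,t)|-\gamma|W(z,t)|\big)\le0.$$
The terms with $W(z,t)=\emptyset$ are nonnegative. Terms with $W(z,t)\ne\emptyset$ exist, since $W(z,N)=U$, so one of them is nonpositive. Every $t\ge N$ gives the same sets as $t=N$. This proves the claim.

**Step 3: constructing $F$.** Let $U_0$ be the set of regular words. While $U_{i-1}\ne\emptyset$, apply the claim to $U_{i-1}$ to obtain $z_i,t_i,W_i,A_i$, and put $U_i=U_{i-1}\setminus W_i$. The process ends with $U_k=\emptyset$ for some $k\le q^N$. The sets $W_i$ are disjoint, so
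$$\sum_{i=1}^k|A_i|\le\gamma q^N.$$

Choose any $z_{k+1}$ and put $t_{k+1}=N$. For $y\in\Omega$, let $i(y)$ be the least $i\in\{1,\dots,k+1\}$ with $\rho^*(y,z_i)\le t_i+R$. Define
$$F=\{y\in\Omega:\rho(y,z_{i(y)})\le t_{i(y)}+R\}.$$
The index $i(y)$ is constant on each orbit. If its value on an orbit is $i$, then any member of that orbit minimising $\rho(\cdot,z_i)$ lies in $F$. So $F$ meets every orbit.

Now let $x\in F^{+R}$ be regular. Choose $y\in F$ with $d(x,y)\le R$, and put $i=i(y)$. For every $j<i$,
$$\rho^*(x,z_j)\ge\rho^*(y,z_j)-R>t_j,$$
so $x\notin W_j$. Hence $x\in U_{i-1}$, which forces $i\le k$. Also $\rho(x,z_i)\le\rho(y,z_i)+R\le t_i+2R$, so $x\in A_i$.

Thus every regular word of $F^{+R}$ lies in some $A_i$. By Step 1 and (3),
$$\frac{N|F^{+R}|}{q^N}\le e^{28R\delta}\frac{N}{N-\frac12}+N^2e^{-N/18}\le e^{28R\delta}(1+2\delta)\le e^{30R\delta}.\qquad\blacksquare$$

**Proposition 5.** Let $C\subseteq\Omega$ be an $(N,R)$-covering code, where $R\ge1$. There is a set $X\subseteq\Omega$ with
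$$|X|\le e^{30R\delta}\,\frac{|C|}{N}$$
such that $GX=\{gx:g\in G,\ x\in X\}$ is an $(N,R)$-covering code.

*Proof.* Take $F$ from Lemma 4. For each $v\in\Omega=\mathbb Z_q^G$, the translate $C+v$ is a covering code. The average of $|(C+v)\cap F^{+R}|$ over all $v$ is $|C||F^{+R}|/q^N$. Choose $v$ for which the intersection has at most this size, and put
$$X=(C+v)\cap F^{+R}.$$

Given $y\in\Omega$, choose $g$ with $gy\in F$, and then $c\in C+v$ with $d(c,gy)\le R$. Then $c\in F^{+R}$, so $c\in X$. The word $(-g)c\in GX$ is within distance $R$ of $y$. $\blacksquare$

Taking $G=\mathbb Z_n$ shows that, for fixed $R$, there are rotation-invariant covering codes with $(1+o(1))K_q(n,R)$ words.

## 3. Joining rotation classes

A *factor* of a string is a block of consecutive symbols. The next lemma applies to an arbitrary set of words.

**Lemma 6.** Let $\Gamma$ be an alphabet of size $Q$, let $X\subseteq\Gamma^n$, and let $1\le s\le n$. There is a string over $\Gamma$ of length at most
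$$(n+s)|X|+3(n-s)Q^{n-s}$$
that contains every rotation of every word of $X$ as a factor.

We first build a short string containing just one rotation of each word, and then insert the others. The rotations are chosen by rounding a basic solution of a linear system, as in [9]. The insertion is the classical joining of cycles in the de Bruijn graph (see [5]).

*Proof.* If $s=n$, concatenate the strings $xx$ for $x\in X$. So assume $s<n$, and put $P=Q^{n-s}$.

Regard each $w\in\Gamma^n$ as a directed edge on the vertex set $\Gamma^{n-s}$, running from its prefix $\operatorname{pre}(w)$ to its suffix $\operatorname{suf}(w)$, both of length $n-s$. With $e_u$ the standard basis vector of the vertex $u$, put
$$\partial w=e_{\operatorname{pre}(w)}-e_{\operatorname{suf}(w)}\in\mathbb R^P.$$
Let $\sigma$ be left rotation by one position. Since $\operatorname{suf}(w)=\operatorname{pre}(\sigma^sw)$, we have
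$$\sum_{j\in\mathbb Z_n}\partial(\sigma^jx)=0\qquad\text{for all }x\in\Gamma^n. \tag{8}$$

**Step 1: choosing one rotation of each word.** Consider the following $|X|+P$ equations in nonnegative variables $\xi_{x,j}$, where $x\in X$ and $j\in\mathbb Z_n$:
$$\sum_j\xi_{x,j}=1\quad(x\in X),\qquad\qquad\sum_{x,j}\xi_{x,j}\,\partial(\sigma^jx)=0. \tag{9}$$
By (8), $\xi_{x,j}=1/n$ is a solution.

Take a nonnegative solution with minimal support. The columns of the system indexed by this support are linearly independent: otherwise we could move along a dependence until one more variable vanished. Hence at most $|X|+P$ variables are positive.

Each $x$ has at least one positive variable. So the set $X'$ of words with two or more positive variables has size at most $P$. For $x\in X\setminus X'$, put $w_x=\sigma^jx$, where $j$ is the unique index with $\xi_{x,j}=1$. For $x\in X'$, put $w_x=x$. By (9),
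$$\Big\|\sum_{x\in X\setminus X'}\partial w_x\Big\|_1=\Big\|\sum_{x\in X'}\sum_j\xi_{x,j}\,\partial(\sigma^jx)\Big\|_1\le2P. \tag{10}$$

**Step 2: a short string containing the chosen rotations.** Consider the directed multigraph with edges $w_x$, $x\in X\setminus X'$. The vector on the left of (10) lists the out-degree minus the in-degree of each vertex. Its entries are integers summing to zero, so its positive entries sum to at most $P$. We can therefore balance every vertex by adding at most $P$ auxiliary edges.

The balanced multigraph has at most $P$ components, and each component containing an edge has an Euler circuit. Deleting the auxiliary edges from these circuits leaves at most $2P$ trails. Add each $w_x$ with $x\in X'$ as a one-edge trail. All $|X|$ edges are now partitioned into at most $3P$ trails.

Consecutive words in a trail overlap in $n-s$ symbols. So a trail with $r$ edges gives a string of length $(n-s)+rs$ that contains each of its edges as a factor. Concatenating these strings gives a string $T_0$ that contains every $w_x$, with
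$$|T_0|\le s|X|+3(n-s)P.$$

**Step 3: inserting the other rotations.** Suppose a string has the form $\alpha w\alpha'$ with $|w|=n$. Replace it by $\alpha ww\alpha'$. The new string is $n$ symbols longer and contains every rotation of $w$. It also retains every length-$n$ factor of the old string, because each such factor lies within $\alpha w$ or within $w\alpha'$.

Starting from $T_0$, perform this operation once for each $w_x$. No length-$n$ factor is ever lost, so each $w_x$ is still present when its turn comes. The final string has length $|T_0|+n|X|$ and contains all the required rotations. $\blacksquare$

## 4. Proof of Theorems 1 and 2

The lower bounds hold because the windows form a covering code.

For the upper bounds, we may assume $m\le n$ by transposing. Put $N=mn\ge2$ and $\delta=\sqrt{\ln N/N}$. Let $C$ be any $(N,R)$-covering code, with its words viewed as $m\times n$ arrays. We construct a doubly periodic array of period $m\times\ell$ whose windows form an $(N,R)$-covering code and which satisfies
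$$m\ell\le e^{40R\delta}|C|. \tag{11}$$
Taking $C$ optimal gives Theorem 2. When $m=1$ the array is a single cyclic sequence, which gives Theorem 1.

**The case $N<280$.** Here $N\ln N<1600$, so $\ln N=\delta\sqrt{N\ln N}<40\delta$. Placing the codewords side by side gives area $N|C|$, which satisfies (11).

**The case $N\ge280$.** Apply Proposition 5 with $G=\mathbb Z_m\times\mathbb Z_n$ to obtain $X$. Regard each array as a word of length $n$ over the alphabet of columns $\Gamma=\Sigma^m$, which has size $Q=q^m$. Put $V=V_q(N,R)$ and
$$s=\min\big\{n,\ \lceil\log_Q(N^2V)\rceil\big\}.$$
If $s<n$, then $Q^{n-s}\le q^N/(N^2V)\le|C|/N^2$ by (1). So, whether or not $s<n$,
$$(n-s)Q^{n-s}\le |C|/N.$$
Lemma 6 gives a string of $\ell$ columns containing every horizontal rotation of every member of $X$, with
$$\ell\le(n+s)|X|+\frac{3|C|}{N}\le(n+s+3)\,e^{30R\delta}\frac{|C|}{N}. \tag{12}$$

Read this string as a doubly periodic array of period $m\times\ell$. Let $x\in X$ and $(a,b)\in G$. The shift $(0,b)x$ occurs as the window at some position $(0,j)$. Since the vertical period is $m$, the window at $(a,j)$ is $(a,b)x$. The windows therefore include the covering code $GX$.

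It remains to estimate $s$. Every word within distance $R$ of a given word arises from it by $R$ assignments of a symbol to a position, so $V\le(qN)^R$. Hence
$$\log_q(N^2V)\le R+(R+2)\log_2N\le4R\log_2N\le6R\ln N,$$
and $s\le1+6R(\ln N)/m$. Using $n\ge\sqrt N$, $\ln N\ge4$ and $\delta\le1/7$, we get
$$\frac{s+3}{n}\le\frac4n+6R\delta^2\le2\delta+R\delta\le3R\delta.$$
Now (12) gives
$$m\ell\le(1+3R\delta)e^{30R\delta}|C|\le e^{33R\delta}|C|,$$
which proves (11). $\blacksquare$

## 5. Proof of Corollary 3

Fix $q$ and $R$. By Theorem 1, $L_q(n,R)/K_q(n,R)\to1$. It is therefore enough to prove each statement with $K_q$ in place of $L_q$.

Parts (a) and (d) are then the results of Kabatianskii–Panchenko and Struik quoted in Section 1. The code constructions needed for (b) and (c) are known. We include them so that the constants can be checked.

**(b)** Fix a surjection $\varphi:\Sigma\to\mathbb F_p$ and apply it coordinatewise. Let $C\subseteq\mathbb F_p^n$ be an optimal radius-one covering code. For every $v\in\mathbb F_p^n$, the set $\varphi^{-1}(C+v)$ is a radius-one covering code in $\Sigma^n$. Its average size over $v$ is $q^n|C|/p^n$. By [6],
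$$K_q(n,1)\le(1+o(1))\frac{q^n}{(p-1)n}.$$
Take the Cartesian product of $R$ such codes, with lengths $n/R+O(1)$ summing to $n$. This gives
$$K_q(n,R)\le(1+o(1))\,q^n\Big(\frac{R}{(p-1)n}\Big)^R.$$
Since $V_q(n,R)\sim(q-1)^Rn^R/R!$, part (b) follows.

**(c)** We use the recursion of Krivelevich, Sudakov and Vu [8]; compare [12], where the constant $(1+o(1))R\ln R$ is obtained for Turán systems. Write $K(n)=K_q(n,R)$, $V(n)=V_q(n,R)$ and $u_n=K(n)V(n)/q^n$. Put
$$\eta=1+R\ln R,\qquad \tau=R\ln\eta+\ln R,\qquad b=\lfloor n/\eta\rfloor,\qquad a=n-b.$$

For large $n$, form $Y\subseteq\Sigma^a$ by including each word independently with probability $\tau/V(a)$. Let $Z$ be the set of words of $\Sigma^a$ not within distance $R$ of any word of $Y$. Then $\mathbb E|Z|\le e^{-\tau}q^a$.

If $C_b$ is an optimal $(b,R)$-covering code, then $(Y\times\Sigma^b)\cup(Z\times C_b)$ is an $(n,R)$-covering code. Taking its expected size, and using $e^{-\tau}\eta^R=1/R$, we obtain
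$$u_n\le\tau\frac{V(n)}{V(a)}+e^{-\tau}\frac{V(n)}{V(b)}\,u_b=\tau\Big(\frac{\eta}{\eta-1}\Big)^R+o(1)+\Big(\frac1R+o(1)\Big)u_b.$$
Since $1/R<1$ and $b<n$, induction shows that $(u_n)$ is bounded. Taking upper limits gives
$$\limsup_{n\to\infty}u_n\le\frac{R}{R-1}\,\tau\Big(1+\frac1{R\ln R}\Big)^R\le\frac{R}{R-1}\,e^{1/\ln R}\,\tau.\qquad\blacksquare$$

## 6. Concluding remarks

**The conversion is deterministic.** In Lemma 4, choose at each step the pair $(z,t)$ with $W(z,t)\neq\emptyset$ that minimises $|A(z,t)|/|W(z,t)|$. There are at most $q^N$ steps, with $2^N(N+1)$ candidates in each. In Proposition 5, try all $q^N$ translates. Lemma 6 needs a basic feasible solution of (9), Euler circuits and string searches, all computable in polynomial time. Given $C$, the conversion therefore takes time $q^{O(N)}$. For fixed $q$ and $R$, this is polynomial in the size of the output.

**A smaller error term for Hamming codes.** If the code is already cyclic, only Lemma 6 is needed. The binary Hamming code $H$ of length $n=2^r-1$ has at most $|H|/n+2^{n/2+1}$ rotation classes. Taking one word from each class and $s=3r$ gives
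$$L_2(n,1)=\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\frac{2^n}{n+1}\qquad(n=2^r-1).$$

**What remains open.** By Theorem 1, $\Lambda_q(R)$ equals the upper limiting density of optimal covering codes. We do not determine this number for $R\ge2$, or when $q$ is not a prime power. Any further improvement of the constant for covering sequences is now equivalent to the same improvement for covering codes.

## References

1. N. Alon and B. Klartag, Economical toric spines via Cheeger's inequality, *J. Topol. Anal.* 1 (2009), 101–111.
2. Y. M. Chee, T. Etzion, H. Ta and V. K. Vu, Constructions of covering sequences and 2D-sequences, *Des. Codes Cryptogr.* (2025); arXiv:2502.08424.
3. F. Chung and J. N. Cooper, De Bruijn cycles for covering codes, *Random Structures Algorithms* 25 (2004), 421–431.
4. T. Etzion, Covering sequences and covering-sequences codes, arXiv:2607.14840 (2026).
5. H. Fredricksen, A survey of full length nonlinear shift register cycle algorithms, *SIAM Review* 24 (1982), 195–221.
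6. G. A. Kabatianskii and V. I. Panchenko, Unit sphere packings and coverings of the Hamming space, *Problems Inform. Transmission* 24 (1988), 261–272.
7. G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, Spherical cubes and rounding in high dimensions, *Proc. 49th IEEE FOCS* (2008), 189–198.
8. M. Krivelevich, B. Sudakov and V. H. Vu, Covering codes with improved density, *IEEE Trans. Inform. Theory* 49 (2003), 1812–1815.
9. J. K. Lenstra, D. B. Shmoys and É. Tardos, Approximation algorithms for scheduling unrelated parallel machines, *Math. Programming* 46 (1990), 259–271.
10. N. Linial and M. Saks, Low diameter graph decompositions, *Combinatorica* 13 (1993), 441–454.
11. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
12. O. Pikhurko, Constructions of Turán systems that are tight up to a multiplicative constant, *Adv. Math.* (2025).
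13. R. Struik, *Covering Codes*, Ph.D. thesis, Eindhoven University of Technology, 1994.
14. H. Ta and V. K. Vu, Near-optimal covering sequences, arXiv:2606.29236 (2026).
15. V. H. Vu, De Bruijn covering codes with arbitrary alphabets, *Adv. in Appl. Math.* 34 (2005), 65–70.
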